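# Run-and-tumble particle with non-exponential run times in one-dimensional potentials: mean first-passage time and Kramers' laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a one-dimensional run-and-tumble particle (RTP) in an external potential, with run times drawn from a general distribution of mean $1/\gamma$. For light-tailed distributions we obtain the mean first-passage time (MFPT) to the origin as an explicit double integral, and prove that it is asymptotically exact as $\gamma\to\infty$. The potential may have any number of wells and barriers, degenerate or not. For exponential runs the formula reproduces the exact solution of Guéneau, Majumdar and Schehr. We then obtain (i) Kramers' law with its prefactor, which for a smooth barrier does not depend on the run-time distribution, (ii) the Arrhenius exponent for every unbounded distribution of finite mean, and (iii) the leading behavior of the MFPT for power-law run times, which grows only algebraically with $\gamma$.

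## I. Introduction

The run-and-tumble particle is a minimal model of self-propelled motion, in which stretches of constant propulsion are separated by sudden reorientations [2]. Most analytical work takes the tumbles to be Poissonian, which makes position and orientation jointly Markovian. Measured run times can, however, be far from exponential, and power laws have been reported for *E. coli* [3].

For Poissonian tumbles, first-passage problems in one dimension are well understood. Activation rates and MFPTs for Markovian two-state noise go back to Refs. [4, 5], and were studied for RTPs in Refs. [6, 7]. Guéneau, Majumdar and Schehr [1] expressed the MFPT by quadratures for an essentially arbitrary force and deduced the exponential order of the Kramers time. They left non-exponential run times as an open problem. Later work has treated periodic forces [8], thermal noise in a piecewise linear double well [9], and other Markovian active forces [10].

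Much less is known when the runs are not exponential. Integral equations for the MFPT have been derived and solved in particular cases [11, 12]. Farago and Smith [13] studied the stationary state of a confined RTP with general run times, including its large-deviation form at fast tumbling. The scale $e^{\gamma S}$ below is a quantity of that type, and we do not claim it as new for light tails. To our knowledge, no formula for the MFPT itself is available when both the potential and the run-time distribution are general.

The goal of this paper is to derive such a formula and to control its error. We combine a local Cramér root, as used in ruin theory [14], with a WKB ansatz for jump processes [15] and comparison by test functions [16]. The key new fact is that the WKB amplitude is a closed-form local function of the force, regular at the critical points of the potential. For power-law runs we use the single-big-jump mechanism, known for Lévy noise [17] and for exit times of free Lévy walks [18].

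Section II defines the model and states the results. Section III makes them explicit for two families of distributions. Section IV discusses barrier crossing, and Section V concludes. The longer proofs are in the Appendices.

## II. Main results

### A. Definition of the model and equation for the MFPT

The position evolves from $x_0>0$ according to

$$
\dot x=f(x)+v_0\,\sigma(t),\qquad f=-V'. \tag{1}
$$

The sign $\sigma=\pm1$ flips at the end of each run. The run durations are independent copies of $T/\gamma$, where $T>0$ has mean $1$, variance $\kappa_2$ and generating function $M(\theta)=\mathbb E\,e^{\theta T}$. A fresh run starts at $t=0$. We write $\tau^\pm(x_0)$ for the MFPT to the origin when $\sigma(0)=\pm1$, and $\tau=(\tau^++\tau^-)/2$. The leftward speed in a $-$ run and the rightward speed in a $+$ run are

$$
a(x)=v_0-f(x),\qquad b(x)=v_0+f(x).
$$

Call a $+$ run followed by a $-$ run a *cycle*. Let $T,T'$ be its two run variables, and let $F(x)$ be its end point when it starts at $x$. The positions at the ends of the $-$ runs form a Markov chain $Z_j$, with transition operator $P\varphi(x)=\mathbb E\,\varphi(F(x))$. The mean number $n(x)$ of cycles up to absorption obeys $Pn-n=-1$ for $x>0$, with $n=0$ for $x\le0$. This nonlocal equation replaces the differential equation of Ref. [1].

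If the force is frozen, the displacement over one cycle is $\eta/\gamma$, where $\eta=bT-aT'$. We define

$$
\Omega(\lambda,f)=\mathbb E\int_0^{\eta}e^{-\lambda s}\,ds=\frac{1-M(\lambda a)M(-\lambda b)}{\lambda}. \tag{2}
$$

This function decreases strictly in $\lambda$ and equals $2f$ at $\lambda=0$. It therefore has at most one zero, which has the sign of $f$.

We make two assumptions.

* **(F) The force.** $f$ is $C^2$ on $[0,\infty)$, bounded together with its first two derivatives, and $\sup f<v_0$. There are $0\le\ell_0<\ell$ such that $f>-v_0$ on $[0,\ell]$ and $\sup_{x\ge\ell_0}f<0$.

* **(R) The runs.** $T$ has no atoms, and
$$
\theta_*=\sup\Big\{\theta:\ \sup_t\mathbb E\big[e^{\theta(T-t)}\,\big|\,T>t\big]<\infty\Big\}>0 .
$$
For each $x\in[0,\ell]$, the equation $\Omega(\lambda,f(x))=0$ has a root $\lambda(x)$ with $\max(\lambda a,-\lambda b)<\theta_*$.

Assumption (F) covers Phase I of Ref. [1] when the force stays confining at infinity. It also covers Phase III, because the particle never crosses a stable turning point $f=-v_0$, so $f$ can be modified freely beyond it. If the hazard rate of $T$ has a limit, $\theta_*$ is that limit. The root exists automatically if $T$ is unbounded and $M(\theta)\to\infty$ as $\theta\uparrow\theta_*$.

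### B. Explicit solution

Evaluating everything at the root $\lambda(x)$, we set

$$
m_-=\frac{M'(\lambda a)}{M(\lambda a)},\qquad m_+=\frac{M'(-\lambda b)}{M(-\lambda b)},\qquad \Delta=-\partial_\lambda\Omega=\frac{a\,m_--b\,m_+}{\lambda}>0, \tag{3}
$$

$$
S(x)=\int_0^x\lambda(y)\,dy,\qquad g(x)=\frac1{\sqrt{\Delta\,M(\lambda a)}}. \tag{4}
$$

By the implicit function theorem, $\lambda/f$, $\Delta$ and $g$ are positive analytic functions of $f$. At $f=0$ one has $\lambda/f=2/(\kappa_2v_0^2)$ and $\Delta=\kappa_2v_0^2$. Now define

$$
\boxed{\;w(z)=\gamma\,g(z)\int_z^{\ell}dy\,\frac{\lambda(y)}{f(y)\,g(y)}\,e^{\gamma[S(y)-S(z)]},\qquad
\mathcal T(x_0)=\frac{\xi\,w(0)}{\gamma}+\int_0^{x_0}w(z)\,dz\;} \tag{5}
$$

The constant $\xi$ describes the boundary layer at the origin. If $f(0)\le0$ we take $\xi=0$; any other constant would do. If $f(0)>0$, then

$$
\xi=\frac{C_L^{-1}-1}{\lambda},\qquad C_L^{-1}=\lambda^2\Delta\,\exp\Big[\sum_{n\ge1}\frac1n\,\mathbb E\min\big(1,e^{-\lambda X_n}\big)\Big]. \tag{6}
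$$

Here all quantities are taken at $x=0$, and $X_n$ is a sum of $n$ independent copies of $\eta$.

**Result 1.** *Assume (F) and (R), and fix $x_0\in(0,\ell)$. As $\gamma\to\infty$,*

$$
\tau^+(x_0)=(1+r^+)\,\mathcal T(x_0),\qquad
\tau^-(x_0)=(1+r^-)\,\mathcal T(x_0)-\frac{M(\lambda a)-1}{\gamma\lambda}\bigg|_{x_0}w(x_0). \tag{7}
$$

*The errors $r^\pm$ are $O(\gamma^{-1})$ if $f(0)<0$, $O(\gamma^{-1/2})$ if $f(0)=0$, and $o(1)$ if $f(0)>0$.*

The errors are relative, so (7) remains sharp when the MFPT is exponentially large. Since $\tau\ge\tau^+/2$, it gives $\tau$ with the same accuracy. Nothing is assumed about the number or the degeneracy of the zeros of $f$. The proof is in Appendices A and B.

### C. Some applications

We now specialize to a single well.

* **(W)** $f$ is $C^2$, with $f>0$ on $(0,x_m)$ and $f<0$ on $(x_m,x_s]$. Moreover $|f|<v_0$ on $[0,x_s)$, and $f(x_s)=-v_0$. The starting point $x_0\in(0,x_s)$ is fixed.

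The following statements hold as $\gamma\to\infty$, for each of $\tau^+$, $\tau^-$ and $\tau$. The symbol $\simeq$ means that the ratio tends to $1$.

**Result 2 (Kramers' law with its prefactor).** *Assume (W), $V''(x_m)>0$, and (R) for some $\ell$ with $\max(x_0,x_m)<\ell<x_s$. For a smooth barrier, $f(0)=0$ and $V''(0)<0$,*

$$
\tau\simeq\frac{\pi}{\sqrt{V''(x_m)\,|V''(0)|}}\;e^{\gamma S(x_m)}. \tag{8}
$$

*For a cusp, $f(0)>0$,*

$$
\tau\simeq\frac{2\,g(0)}{\lambda(0)\,C_L}\sqrt{\frac{\pi}{\gamma V''(x_m)}}\;e^{\gamma S(x_m)}. \tag{9}
$$

**Result 3 (Arrhenius exponent without Cramér's condition).** *Assume (W), and let $T$ have any unbounded distribution of mean $1$. Then*

$$
\frac{\log\tau}{\gamma}\to\int_0^{x_m}\bar\lambda(x)\,dx,\qquad \bar\lambda(x)=\sup\{\lambda\ge0:\ M(\lambda a)M(-\lambda b)\le1\}. \tag{10}
$$

**Result 4 (Power-law runs).** *Assume (W), and let $\mathbb P(T>t)$ vary regularly with index $-\nu$, where $\nu>1$. Then*

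$$
\tau\simeq\frac{2}{\gamma\,\mathbb P(T>\gamma t_*)},\qquad t_*=\int_0^{x_m}\frac{dx}{v_0-f(x)}. \tag{11}
$$

*The first-passage time divided by $\tau$ converges in distribution to a unit exponential variable.*

## III. MFPT for specific run-time distributions

### A. Gamma-distributed runs

Take $M(\theta)=(1-\theta/k)^{-k}$, so that $\kappa_2=1/k$ and $\theta_*=k$. Assumption (R) holds whenever $|f|<v_0$, with

$$
\lambda=\frac{2kf}{ab},\qquad m_-=\frac1{m_+}=\frac ba,\qquad \Delta=\frac{ab}{k},\qquad M(\lambda a)=\Big(\frac ba\Big)^k .
$$

Equation (5) becomes

$$
w(z)=2k\gamma\int_z^\ell\frac{dy}{b(z)\,a(y)}\left[\frac{a(z)\,b(y)}{b(z)\,a(y)}\right]^{\frac{k-1}{2}}\exp\left[\int_z^y\frac{2k\gamma f(u)}{v_0^2-f(u)^2}\,du\right]. \tag{12}
$$

The exponential is that of a Poissonian RTP with rate $k\gamma$. The algebraic factor in brackets is a memory effect that this change of rate misses.

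**The case $k=1$.** The overshoot of the walk $X_n$ is then exponential with mean $a$, so $C_L=a/b$ and $\xi=b(0)$. Use this value of $\xi$ for either sign of $f(0)$, and send $\ell$ to the turning point or to infinity. The exact solution of Ref. [1] in Phases I and III can then be written as

$$
\tau^+=\mathcal T+\frac1\gamma,\qquad \tau^-=\mathcal T-\frac{b(x_0)\,w(x_0)}{\gamma}.
$$

Thus (7) with $r^\pm=0$ reproduces it for every $\gamma$, up to the additive term $1/\gamma$ in $\tau^+$.

### B. Inverse Gaussian runs

Take $\log M(\theta)=(1-\sqrt{1-2\kappa_2\theta})/\kappa_2$, so that $\theta_*=1/(2\kappa_2)$. The choice $\lambda=2f/(\kappa_2v_0^2)$ gives

$$
1-2\kappa_2\lambda a=(1-2f/v_0)^2,\qquad 1+2\kappa_2\lambda b=(1+2f/v_0)^2 .
$$

It is therefore the root whenever $|f|<v_0/2$. With $D_{\rm eff}=\kappa_2v_0^2/(2\gamma)$, we find

$$
\gamma S(x)=\frac{V(0)-V(x)}{D_{\rm eff}},\qquad g=\frac{\sqrt{1-4f^2/v_0^2}}{v_0\sqrt{\kappa_2}}\;e^{-f/(\kappa_2v_0)}. \tag{13}
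$$

The exponential weight is exactly that of a Brownian particle. Activity enters only through $g$ and $\xi$.

## IV. Applications

### A. Average time to cross a barrier

We derive Result 2 from (5) by Laplace's method. The difference $S(y)-S(z)$, with $0\le z\le y$, has its unique maximum at $z=0$, $y=x_m$. In particular, the last term of (7) is negligible. At $x_m$ we have $\lambda'=-2V''/(\kappa_2v_0^2)$ and $\lambda/(fg)=2/(v_0\sqrt{\kappa_2})$. Hence, uniformly for $z$ near $0$,

$$
w(z)\simeq2\,g(z)\sqrt{\frac{\pi\gamma}{V''(x_m)}}\;e^{\gamma[S(x_m)-S(z)]} .
$$

For a smooth barrier, $g(0)=1/(v_0\sqrt{\kappa_2})$ and $S(z)\simeq|V''(0)|z^2/(\kappa_2v_0^2)$. The half-Gaussian integral over $z$ gives (8). All dependence on the run-time distribution cancels from the prefactor, which equals the Brownian one [19].

For a cusp, $\mathcal T\simeq\gamma^{-1}w(0)\,[\xi+1/\lambda(0)]$, which is (9). For exponential runs, the first factor in (9) is $1+v_0/f(0)$.

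### B. Active versus passive barrier

For exponential runs, Ref. [1] showed that the active barrier always exceeds the passive one at equal $D_{\rm eff}$. This does not extend to general runs. Expanding $\log M$ in the cumulants $\kappa_n$ of $T$, and using that $\lambda$ is odd in $f$, gives

$$
\gamma\lambda=\frac{f}{D_{\rm eff}}\left[1+c_2\,\frac{f^2}{v_0^2}+O(f^4)\right],\qquad c_2=\frac{2\kappa_3}{\kappa_2^2}-\frac{\kappa_4}{3\kappa_2^3}-1. \tag{14}
$$

One has $c_2=1$ for gamma runs and $c_2=0$ for inverse Gaussian runs. For runs with a refractory period, $T=(1+E)/2$ with $E$ a unit exponential, one has $c_2=-1$. Such a particle crosses a barrier of small slope exponentially faster than its Brownian counterpart.

### C. Escape by long runs

For inverse Gaussian runs, Result 3 also covers steep barriers:

$$
\bar\lambda=\frac{2f}{\kappa_2v_0^2}\quad(f\le v_0/2),\qquad \bar\lambda=\frac{1}{2\kappa_2(v_0-f)}\quad(f\ge v_0/2).
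$$

Where $f>v_0/2$, the contribution to $\log\tau$ is $\gamma\theta_*$ times the ballistic crossing time. This is the cost of one uninterrupted run.

If $T$ has no exponential moment, then $\bar\lambda=0$ and the Arrhenius law fails. For power laws it is replaced by (11), which holds even if the variance is infinite. As an example, take the double well $V=\frac\alpha2(|x|-1)^2$ of Ref. [1], with $0<\alpha<v_0$ and $\mathbb P(T>t)\simeq At^{-\nu}$. Then

$$
\tau\simeq\frac{2\,\gamma^{\nu-1}}{A}\left[\frac1\alpha\log\frac{v_0}{v_0-\alpha}\right]^{\nu}.
$$

## V. Conclusion

We have extended the quadrature formula for the MFPT of an RTP from exponential to general light-tailed run times, in potentials with any number of wells. We have also determined the escape time for power-law runs, and the Arrhenius exponent for all unbounded distributions of finite mean.

Unlike the exponential-run solution of Ref. [1], these results are asymptotic in $\gamma$. They do not cover $f(0)\le-v_0$, or forces that vanish at infinity. For stretched exponential runs, and for barriers on which the Cramér root ceases to exist, we have only the exponent (10). The prefactor in those two cases remains open.

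## Appendix A: Derivation of the MFPT formula

We set $\epsilon=1/\gamma$. The letters $c,C$ denote positive constants independent of $\epsilon$ and $x$.

### 1. Preliminary bounds

Continue $f$ to $x<0$, keeping it so close to $f(0)$ that (R) holds uniformly there. This does not affect the passage time. Continue $\lambda$ and $g$ beyond $\ell$, keeping $-\lambda$ and $g$ between positive constants. All continuations are $C^2$ with bounded derivatives. By letting $\lambda$ settle quickly at a small negative value, we can ensure that

$$
\theta_1:=\sup_x\max(0,\lambda a,-\lambda b)<\theta_* .
$$

Put $h=\lambda/(fg)$, and replace $\ell$ by $\infty$ in (5). Since $S'\le-c$ beyond $\ell_0$, this changes $w$ on $[0,x_0]$ by an exponentially small relative amount. Restricting the integral to $[z,z+\epsilon]$ shows that $w\ge c$. For all $x$ and $z$,

$$
w(z)=\frac{g(z)}{g(x)}\,e^{\gamma[S(x)-S(z)]}\,w(x)-\gamma g(z)\int_x^z h(y)\,e^{\gamma[S(y)-S(z)]}\,dy. \tag{A1}
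$$

Along any trajectory, $-dS/dt$ equals $\lambda a$ or $-\lambda b$. Thus, if the particle visits $y$ and then visits $z$ a time $\epsilon t$ later,

$$
\gamma[S(y)-S(z)]\le\theta_1t. \tag{A2}
$$

A level in $[0,\ell)$ can be reached from above only during a $-$ run. Let $\epsilon R$ be the remaining duration of the run in which this first happens. Condition on the history before each $-$ run, apply the definition of $\theta_*$, and sum over the run in which the passage occurs. This gives

$$
\mathbb E\big[e^{\theta R};\ \text{the level is reached}\big]\le C_\theta\qquad(\theta<\theta_*), \tag{A3}
$$

uniformly in $\epsilon$, the level and the starting point.

### 2. Expansion over one cycle

Let $u(x)=\int_0^xw$. By (A1),

$$
Pu(x)-u(x)=\frac{w(x)}{g(x)}\,\mathbb EI_1-\mathbb EI_2, \tag{A4}
$$

where

$$
I_1=\int_x^{F(x)}g(z)\,e^{\gamma[S(x)-S(z)]}\,dz,\qquad I_2=\gamma\int_x^{F(x)}dz\,g(z)\int_x^zdy\,h(y)\,e^{\gamma[S(y)-S(z)]} .
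$$

Composing the two flows gives

$$
F(x)=x+\epsilon\eta+\epsilon^2\eta_1+O\big(\epsilon^3(T+T')^3\big),
$$

$$
\eta_1=f'\Big(\frac{bT^2}2+bTT'-\frac{aT'^2}2\Big)=\frac{f'}2\Big[(T+T')\,\eta+2v_0TT'\Big].
$$

We substitute $z=x+\epsilon s$ and expand. The point $y$ is visited before $z$, so by (A2) the exponentials are at most $e^{\theta_1(T+T')}$. The same bound holds for their frozen versions. The event $T+T'>\epsilon^{-1/4}$ therefore contributes less than any power of $\epsilon$. On its complement, the Taylor remainders are bounded by the relevant power of $\epsilon$, times a polynomial in $T+T'$, times $e^{\theta_1(T+T')}$. This bound is integrable. Uniformly in $x>0$, we obtain

$$
\mathbb EI_1=\epsilon\,g\,\Omega+\epsilon^2\Gamma+O(\epsilon^3), \tag{A5}
$$

$$
\mathbb EI_2=\epsilon\,\frac\lambda f\,\mathbb E\int_0^\eta\frac{1-e^{-\lambda s}}{\lambda}\,ds+O(\epsilon^2)=\epsilon\Big(2-\frac\Omega f\Big)+O(\epsilon^2), \tag{A6}
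$$

with

$$
\Gamma=-g'\,\Omega_\lambda-\tfrac12g\lambda'\,\Omega_{\lambda\lambda}+g\,\mathbb E\big[\eta_1e^{-\lambda\eta}\big].
$$

Subscripts on $\Omega$ denote partial derivatives.

**The region $0<x\le\ell$.** Here $\Omega=0$, so $\mathbb EI_2=2\epsilon+O(\epsilon^2)$. This includes the zeros of $f$, where the first form of (A6) applies.

We next compute $\Gamma$. Since $\partial_f\eta=T+T'$, we have

$$
\Omega_f=m_++m_-,\qquad \Omega_{\lambda f}=-\mathbb E\big[(T+T')\,\eta\,e^{-\lambda\eta}\big].
$$

Also $\mathbb E[TT'e^{-\lambda\eta}]=m_+m_-$ and $\Delta'=-\lambda'\Omega_{\lambda\lambda}-f'\Omega_{\lambda f}$. Therefore

$$
\Gamma=g'\Delta+\tfrac12g\Delta'+g\,v_0f'm_+m_- .
$$

Differentiating $\Omega(\lambda(x),f(x))=0$ gives $\lambda'=f'(m_++m_-)/\Delta$. Together with $\lambda\Delta=am_--bm_+$, this yields

$$
\frac{d}{dx}\log M(\lambda a)=m_-(\lambda'a-\lambda f')=\frac{2v_0f'm_+m_-}{\Delta}.
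$$

We conclude that

$$
\Gamma=g\,\Delta\,\frac d{dx}\log\Big[g\sqrt{\Delta\,M(\lambda a)}\Big]. \tag{A7}
$$

This vanishes for the choice (4).

**The region $x>\ell$.** Here $\lambda\le-c$, so (5) gives $w=-1/f+O(\epsilon)$. The terms in $\Omega$ cancel in (A4), leaving $Pu-u=-2\epsilon+O(\epsilon^2)$.

### 3. Comparison

On $(0,\ell]$, the remainder $O(\epsilon^3)$ in (A5) multiplies $w$, which can be exponentially large. We deal with this by giving the remainder a sign.

Let $\chi$ be bounded, with bounded first and second derivatives, and with $\chi'=1$ on $[0,\ell]$. Define $w_\pm$ and $u_\pm$ as before, using

$$
g_\pm=g\,e^{\mp C_0\epsilon\chi},\qquad h_\pm=h\,e^{\pm C_0\epsilon\chi}.
$$

Then $g_\pm h_\pm=gh$, and $w_\pm=w\,[1+O(\epsilon)]$ uniformly. By (A7), on $(0,\ell]$,

$$
\mathbb EI_1=\epsilon^3g_\pm\,[\mp C_0\Delta+O(1)].
$$

The $O(1)$ term is bounded independently of $C_0$ once $C_0\epsilon\le1$. For a large fixed $C_0$, all small $\epsilon$ and all $x>0$, it follows that

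$$
Pu_+-u_+\le-2\epsilon(1-C\epsilon),\qquad Pu_--u_-\ge-2\epsilon(1+C\epsilon). \tag{A8}
$$

Let $Z_0=x_0$ if $\sigma(0)=+1$. Otherwise, let $Z_0$ be the end point of the first run. Put $N=\min\{j\ge0:Z_j\le0\}$, and let $R$ refer to the level $0$. Equations (A1) and (A2), with $w(0)\ge c$, give

$$
w(z)\le C(1+R)\,e^{\theta_1R}\,w(0)\qquad(Z_N\le z\le0). \tag{A9}
$$

Since $|Z_N|\le C\epsilon R$, the bound (A3) shows that

$$
\xi_\gamma:=\frac1{\epsilon\,w(0)}\,\mathbb E\Big[\int_{Z_N}^0w\,;\ N<\infty\Big]\le C. \tag{A10}
$$

Sum (A8) along the chain up to time $\min(N,j)$. As $u_+\ge0$ on $[0,\infty)$, the first inequality and (A10) give $\mathbb EN<\infty$. We may then let $j\to\infty$ in both inequalities. Indeed, $u_\pm$ grow at most linearly at $+\infty$, and $\max_{i\le N}Z_i$ is integrable by Wald's identity. Because $Z_N\le Z_0$ and $w>0$, we obtain

$$
2\epsilon\,\mathbb EN=[1+O(\epsilon)]\;\mathbb E\int_{Z_N}^{Z_0}w .
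$$

By Wald's identity and (A3), the MFPT equals $2\epsilon\,\mathbb EN+O(\epsilon)$. For $\sigma(0)=+1$, this gives

$$
\tau^+=[1+O(\epsilon)]\Big[\epsilon\,\xi_\gamma\,w(0)+\int_0^{x_0}w\Big].
$$

For $\sigma(0)=-1$ we must subtract $\mathbb E\int_{Z_0}^{x_0}w$. Expanding as above, with the $+$ run omitted, gives

$$
\mathbb E\int_{Z_0}^{x_0}w=\epsilon\,w(x_0)\,\frac{M(\lambda a)-1}{\lambda}+O\big(\epsilon^2w(x_0)+\epsilon\big).
$$

By (A1), $w\ge c\,w(x_0)$ on $[x_0-\epsilon,x_0]$. The last error is therefore $O(\epsilon)\int_0^{x_0}w$.

This proves (7) with $r^\pm=O(\epsilon)$ in all cases, provided $\xi$ is replaced by the bounded number $\xi_\gamma$ associated with the initial state.

## Appendix B: The boundary term

### 1. The case $f(0)\le0$

By (A1),

$$
w(0)\le Ce^{\gamma S(z)}w(z)+C\gamma\int_0^ze^{\gamma S(y)}\,dy .
$$

If $f(0)<0$, then $S(z)\le-cz$ on some fixed interval $[0,d]$, so $w(0)\le Cw(z)$ there.

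If $f(0)=0$, take $d=\sqrt\epsilon$. Then $\gamma|S|\le C$ on $[0,2d]$, and hence $w\ge c\gamma d$ on $[0,d]$. Again $w(0)\le Cw(z)$.

In both cases $\int_0^{x_0}w\ge c\,d\,w(0)$. The boundary term thus has relative size $O(\epsilon/d)$, as claimed in Result 1.

### 2. The case $f(0)>0$

We must show that $\xi_\gamma\to\xi$. Write $\lambda=\lambda(0)$ and $Y_j=Z_j/\epsilon$. Now $w(0)\to\infty$, so (A1) gives $w(-\epsilon s)/w(0)\to e^{\lambda s}$, locally uniformly in $s\ge0$. The bounds (A3) and (A9) provide uniform integrability. It therefore suffices to prove that

$$
\mathbb E\,e^{-\lambda Y_N}\to C_L^{-1}. \tag{B1}
$$

Let $\psi(y)=\mathbb P(y+X_n\le0\text{ for some }n\ge0)$. We use the Cramér–Lundberg theorem [20]: for a non-lattice walk with $\mathbb E\,e^{-\lambda\eta}=1$, $\lambda>0$, and finite $J=-\mathbb E[\eta e^{-\lambda\eta}]$,

$$
\lim_{y\to\infty}e^{\lambda y}\psi(y)=\frac1{\lambda J}\exp\Big[-\sum_{n\ge1}\frac1n\,\mathbb E\min(1,e^{-\lambda X_n})\Big].
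$$

Here $J=\lambda\Delta$, so the limit is $C_L$.

Set $\Psi(y)=\psi(y)-C_Le^{-\lambda y}$. Both $\psi$ and $\Psi$ are harmonic for the walk $X_n$ on $y>0$. They are continuous there, because $\eta$ has no atoms. The function $e^{\lambda y}\Psi(y)$ is bounded on $\mathbb R$ and tends to $0$ at $+\infty$. The claim (B1) is equivalent to $\mathbb E\Psi(Y_N)\to0$.

Fix a large $K$. An *excursion* begins when $Y$ first enters $(-\infty,K]$, and ends as soon as $Y\notin(0,2K)$. If it ends above, the next excursion begins at the next entry into $(-\infty,K]$. Let $\mathcal N$ be the number of excursions. We need three estimates.

1. **Starting points.** An excursion starts at $K-U$ with $U\ge0$. By (A3), the conditional mean of $e^{\lambda'U}$ is bounded, for some $\lambda'>\lambda$, by a constant independent of $K$. The conditional mean of $|\Psi|$ at the start is thus at most $\delta_Ke^{-\lambda K}$, where $\delta_K\to0$ as $K\to\infty$.

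2. **End points.** For $\varphi=\psi$ or $\Psi$, the mean of $\varphi$ at the end of an excursion started at $y\in(0,K]$ is $\varphi(y)+o(1)$ as $\epsilon\to0$, uniformly in $y$. To see this, take $y_\epsilon\to y\in[0,K]$, and drive $Y$ and $y+X$ with the same run times. Each fixed step converges. After its start, the limit walk almost surely avoids $0$ and $2K$, so the exit points converge too. The bound (A3) gives uniform integrability. Optional stopping for the limit walk then gives $\varphi(y)$, read as $\varphi(0^+)$ if $y=0$.

3. **Number of excursions.** Estimate 2 with $\varphi=\psi$ shows that each excursion ends in absorption with probability at least
$$
\psi(K)-\psi(2K)-o(1)\ge\tfrac12C_Le^{-\lambda K}.
$$
Hence $\mathbb E\mathcal N\le Ce^{\lambda K}$.

Now $\Psi(Y_N)$ is the sum of $\Psi$ over the end points of all excursions, minus the sum over those that end at or above $2K$. Therefore

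$$
|\mathbb E\Psi(Y_N)|\le\mathbb E\mathcal N\,\big[\delta_Ke^{-\lambda K}+o(1)+Ce^{-2\lambda K}\big].
$$

Letting $\epsilon\to0$ and then $K\to\infty$ proves (B1). This completes the proof of Result 1.

## Appendix C: The Arrhenius exponent

We begin with a reduction that is also used in Appendix D. Under (W), the particle stays below $x_s$. We continue $f$ to $x<0$ as a Lipschitz function with $|f|<v_0$. Since $T$ is unbounded, each cycle ends in absorption with probability bounded away from zero at fixed $\epsilon$, so $\mathbb EN<\infty$.

For $\sigma(0)=+1$ and any $L$, Wald's identity gives

$$
0\le2\epsilon\,\mathbb EN-\tau^+\le\epsilon\big(L+\mathbb EN\;\mathbb E[T;\,T>L]\big).
$$

Thus $\tau^+\simeq2\epsilon\,\mathbb EN$ whenever $\mathbb EN\to\infty$. The flows preserve order, so

$$
[1-o(1)]\,\tau^+(x_0/2)\le\tau^-(x_0)\le\epsilon+\tau^+(x_0).
$$

It therefore suffices to estimate $\mathbb EN$ for $\sigma(0)=+1$.

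Let $\theta_c=\sup\{\theta:M(\theta)<\infty\}$. The function $\bar\lambda$ is finite because $T$ is unbounded. It is the smaller of $\theta_c/a$ and the zero of $\Omega$, when that zero exists. It is continuous by the strict monotonicity of $\Omega$, and it vanishes at $x_m$.

**Upper bound.** Fix $\delta>0$. Put $\Lambda=\bar\lambda+\delta$ on $[0,x_m]$, and continue $\Lambda$ by constants on both sides. Then $\mathbb E\,e^{-\Lambda\eta}>1$ on $[0,x_s]$; for $x>x_m$ this is Jensen's inequality. By monotone convergence and compactness, there are $L$ and $c$ such that

$$
\mathbb E\big[e^{-\Lambda\eta};\ T,T'\le L\big]\ge1+2c\qquad\text{on }[0,x_s].
$$

Let $G(x)=\exp(-\gamma\int_0^x\Lambda)$ for $x\ge-2v_0L\epsilon$, and let $G$ be constant below that point. Then $0<G\le C$. For small $\epsilon$, we have $PG\ge(1+c)G$ on $(0,x_s]$. Summing along the chain gives $c\,G(x_s)\,\mathbb EN\le C$, that is,

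$$
\epsilon\log\mathbb EN\le\int_0^{x_m}\bar\lambda+\delta x_s+o(1).
$$

**Lower bound.** If $\theta_c=0$, the bound $\tau\ge x_0/(2v_0)$ suffices. Otherwise, take $\delta$ small. Put $\Lambda=(1-\delta)\bar\lambda$ on $[\delta,x_m-\delta]$ and $\Lambda=0$ elsewhere, and let $G(x)=\exp(-\gamma\int_0^x\Lambda)$.

On $[\delta,x_m-2\delta]$, strict convexity gives $\mathbb E\,e^{-\Lambda\eta}\le1-c$. Moreover, $G(F(x))/G(x)\le e^{\theta T'}$ with $\theta=\sup\Lambda a<\theta_c$. Dominated convergence along any convergent sequence of points $x$ then shows that $PG\le G$ on $(\delta,x_m-2\delta]$ for small $\epsilon$.

For larger $x$, monotonicity gives $PG(x)\le PG(x_m-2\delta)\le G(x_m-2\delta)$. Summing until the chain first enters $(-\infty,\delta]$, where $G=1$, we find

$$
1-G(x_0)\le G(x_m-2\delta)\,\mathbb EN .
$$

Here $G(x_0)\to0$. Letting $\epsilon\to0$ and then $\delta\to0$ in the two bounds proves (10).

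## Appendix D: Power-law runs

Let $p=\mathbb P(T>\gamma t_*)$ and $t(x)=\int_0^xdy/a(y)$. Since $\nu>1$, we have $\gamma p\to0$.

**Upper bound.** Let $Q(x)=\max(x-x_m,0)^2$. Then

$$
|Q(F(x))-Q(x)-\epsilon\eta\,Q'(x)|\le C\epsilon\,(T+T')\min\{1,\epsilon(T+T')\}.
$$

Hence $PQ-Q=2\epsilon fQ'+o(\epsilon)$, uniformly on $(0,x_s]$. The product $fQ'$ is nonpositive, and it is at most $-c_\delta$ for $x\ge x_m+\delta$. The mean number of cycles that start above $x_m+\delta$ is therefore at most $C_\delta\gamma+o(1)\,\mathbb EN$.

Every other cycle ends in absorption with conditional probability at least $[1-o(1)]\,\mathbb P(T>\gamma\,t(x_m+2\delta))$. Since absorption happens only once,

$$
1\ge[1-o(1)]\;\mathbb P\big(T>\gamma\,t(x_m+2\delta)\big)\,\big\{[1-o(1)]\,\mathbb EN-C_\delta\gamma\big\}.
$$

Using regular variation and then letting $\delta\to0$, we get $\limsup p\,\mathbb EN\le1$.

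**Lower bound.** Fix $s>0$ and $\delta<\min(x_0,x_m)/4$, and put $t_\delta=t(x_m-2\delta)-t(2\delta)$. Solutions of $\dot x=f$ that start in $[2\delta,x_s]$ stay in this interval. Choose $H$ such that they are all within $\delta$ of $x_m$ from time $H$ on. Let $m=\lceil2H\gamma\rceil$, and choose $\rho<H/2$ with $3\rho v_0e^{5H\sup|f'|}\le\delta$.

For a constant $\zeta<\rho$ fixed below, call a run *long* if $T>\zeta\gamma$, and put $\hat T=T\,\mathbf 1(T\le\zeta\gamma)$. Among the first $\lceil s/p\rceil$ cycles, consider three events.

1. Some $-$ run has $T>\gamma t_\delta$. The probability that this does not happen tends to $\exp[-s(t_*/t_\delta)^\nu]$.

2. One of the first $2m$ runs is long, or two long runs are fewer than $2m$ runs apart. This has probability $O(mp)\to0$.

3. On some block of at most $2m$ consecutive runs, the sum or the alternating sum of the variables $\hat T-\mathbb E\hat T$ exceeds $\rho\gamma$ in modulus.

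For event 3 we use Bennett's inequality [21]. A sum of independent centered variables, bounded by $B$ and of total variance $v$, exceeds $y$ in modulus with probability at most $2(ev/By)^{y/B}$.

Take $1<\nu'<\min(\nu,2)$, $B=\zeta\gamma$ and $y=\rho\gamma$. Then $v\le2m(\zeta\gamma)^{2-\nu'}\,\mathbb ET^{\nu'}$, so each block has probability $O(\gamma^{-(\nu'-1)\rho/\zeta})$. There are $O(\gamma^{\nu+2})$ blocks. For $\zeta$ small enough, the probability of event 3 tends to zero.

Suppose that none of the three events occurs. Consider a block of at most $2m$ runs that contains no long run and starts in $[2\delta,x_s]$. It lasts at most $5H$, its first $m$ runs last at least $H$, and $|\int\sigma\,dt|\le3\rho$ throughout. By Gronwall's lemma, the particle stays within $\delta$ of the solution of $\dot x=f$. It therefore avoids the origin, and it lies above $x_m-2\delta$ from the end of the $m$-th run of the block onward.

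Apply this to overlapping blocks, restarted every $m$ runs and after each long run. Since event 2 does not occur, every long run starts above $x_m-2\delta$. Since event 1 does not occur, it ends above $2\delta$. By induction, the particle is not absorbed. Letting $\delta\to0$, we conclude that

$$
\liminf_{\gamma\to\infty}\mathbb P(pN>s)\ge e^{-s}.
$$

By Fatou's lemma and the upper bound, $p\,\mathbb EN\to1$. With the reduction of Appendix C, this proves (11). The two bounds together also force $\mathbb P(pN>s)\to e^{-s}$. By the law of large numbers, the first-passage time divided by $2\epsilon N$ tends to $1$ in probability, which gives the exponential law. Monotonicity in $x_0$ extends it to $\sigma(0)=-1$.
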